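# A short proof of the hydrodynamic limit of the disordered lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Faggionato–Martinelli theorem on the hydrodynamic limit of the exclusion process with site disorder. The proof works in every dimension and for every bounded stationary ergodic environment. A random thinning of the sites removes the disorder from the Gibbs measure and produces an exact microscopic gradient. Fick's law then follows by weak compactness.

## 1. Introduction

### The model and the theorem

Fix $d\ge1$ and $B>0$. An *environment* $\omega=(\alpha_x,\beta_b)$ assigns a number in $[-B,B]$ to each site $x$ and each bond $b$ of $\mathbb Z^d$. Let $\mathbb P$ be a stationary ergodic law on environments.

Let $X$ be the compact space of pairs $\zeta=(\omega,\eta)$ with $\eta\in\{0,1\}^{\mathbb Z^d}$. Let $\mathcal C$ be the set of continuous functions on $X$ depending on finitely many coordinates. Shifts are written $\tau_x$, with $\tau_xg=g\circ\tau_x$ and $\tau_x\eta_0=\eta_x$. The configuration $\eta^{xy}$ is $\eta$ with $\eta_x,\eta_y$ exchanged, and $\nabla_{xy}F=F(\eta^{xy})-F(\eta)$. The exchange rates are
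$$c_{xy}=\exp(\beta_{xy}-\alpha_x\eta_x-\alpha_y\eta_y),\qquad c_i=c_{0,e_i}.$$

Write $\mathbb T_N=(\mathbb Z/N\mathbb Z)^d$ and $\operatorname{Av}_x=N^{-d}\sum_{x\in\mathbb T_N}$. Let $\omega^N$ be $N$-periodic environments such that
$$\operatorname{Av}_x\delta_{\tau_x\omega^N}\to\mathbb P\quad\text{weakly}.\tag{1}$$
By the ergodic theorem, for $\mathbb P$-a.e. $\omega$ this holds whenever $\omega^N$ agrees with $\omega$ inside the centred cube of side $N$.

We identify configurations on $\mathbb T_N$ with periodic ones, and on the torus we evaluate functions on $X$ at $\zeta=(\omega^N,\eta)$. The process $\eta(t)$ has generator $N^2L_N$, where $L_N=\sum_{b\subset\mathbb T_N}c_b\nabla_b$. Its empirical measure $\pi_N=\operatorname{Av}_x\eta_x\delta_{x/N}$ lies in the compact space $\mathcal M$ of positive measures of mass at most one on $\mathbb T^d$.

For $\rho\in[0,1]$ put
$$p_x=\frac{\rho e^{\alpha_x}}{1-\rho+\rho e^{\alpha_x}}.$$
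The map $\rho\mapsto m=\mathbb Ep_0$ is a smooth bijection of $[0,1]$ with derivative in $[e^{-B},e^B]$. Denote its inverse by $\rho(m)$. Under the law $P_m$ on $X$, $\omega$ has law $\mathbb P$ and, given $\omega$, the $\eta_x$ are independent with means $p_x$. The compressibility is
$$\chi(m)=\mathbb E[p_0(1-p_0)]=\rho(1-\rho)/\rho'(m).$$

For $a\in\mathbb R^d$ and $g\in\mathcal C$ set
$$(Ua)_i=a_i(\eta_0-\eta_{e_i}),\qquad(\nabla\underline g)_i=\sum_x\nabla_{0,e_i}\tau_xg.$$
For $0<m<1$ define
$$a\cdot D(m)a=\frac1{2\chi(m)}\inf_{g\in\mathcal C}\sum_{i=1}^dE_m\big[c_i\,(Ua+\nabla\underline g)_i^2\big].\tag{2}$$

A *weak solution* with initial profile $m_0$ is a weakly continuous path of functions $m_t:\mathbb T^d\to[0,1]$ that belongs to $L^2(0,T;H^1)$ and satisfies
$$\langle m_t,H\rangle-\langle m_0,H\rangle+\int_0^t\!\!\int\nabla H\cdot D(m_s)\nabla m_s\,d\theta\,ds=0\tag{3}$$
for all $t\le T$ and $H\in C^\infty(\mathbb T^d)$. We set $D(0)=D(1)=I$. These values are irrelevant, since $\nabla m_s=0$ a.e. where $m_s\in\{0,1\}$.

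**Theorem.**

1. *Formula (2) defines a symmetric matrix $D(m)$, continuous on $(0,1)$, with $C^{-1}I\le D(m)\le CI$ for some $C=C(d,B)$.*
2. *For every measurable $m_0:\mathbb T^d\to[0,1]$ there is exactly one weak solution. If (1) holds and $\pi_N(0)\to m_0\,d\theta$ in probability, then $\pi_N(\cdot)\to(m_t\,d\theta)_{t\le T}$ in probability in the Skorokhod space of $\mathcal M$-valued paths. In particular, convergence holds at each fixed time.*

This contains both main theorems of Faggionato and Martinelli [FM]. There $\alpha$ is i.i.d., and the rates $f_e(\alpha_x,\eta_x,\alpha_{x+e},\eta_{x+e})$ are bounded above and below and satisfy detailed balance. Take
$$\beta_{x,x+e}=\alpha_x+\log f_e(\alpha_x,1,\alpha_{x+e},0)$$
and enlarge $B$. The two sets of rates then agree whenever $\eta_x\ne\eta_{x+e}$. Allowing bounded measurable local $g$ does not change (2), as noted in Section 3. Finally, (3) is equivalent to the weak formulation in [FM], by the chain rule and the density of sums of products $\phi(t)H(\theta)$.

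### Previous results

[FM] proved the hydrodynamic limit for i.i.d. disorder in $d\ge3$. They assumed uniqueness of the weak solution, and either continuity of $D$ on $[0,1]$ or an entropy condition on the initial law.

The strongest result I know is Quastel's [Q2]. It covers all dimensions and fields satisfying a quantitative mixing condition. It also establishes uniqueness and the continuity of $D$ on $[0,1]$.

Both proofs use Varadhan's non-gradient method [V, KL], with eigenvalue perturbation and central limit variances. Both must control the disorder on blocks whose side is a power of $N$. This is done by a multiscale iteration in [FM] and by long-jump currents in [Q2]. Both also use Caputo's spectral gap estimate [C] and the moving particle lemma of Quastel and Yau [Q1].

Funaki, Gu and Wang [FGW] recently developed a quantitative renormalization approach to non-gradient exclusion. It treats homogeneous Bernoulli measures, with an extension to bond disorder.

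### What is new

The main contribution is the proof, which rests on two ideas.

- **Marks (Section 2).** The obstacle in [FM, Q2] is that $\eta_e-\eta_0$ does not have mean zero for fixed disorder. We replace $\eta_0$ by a bounded quasi-local function whose equilibrium mean does not depend on the disorder at all. The underlying identity also gives short proofs of the moving particle lemma and of local equilibrium.
- **Compactness (Section 4).** If $f_N$ is the time-averaged density of the process, then $N\nabla_bf_N$ has a weak limit which is a harmonic form. Harmonic forms satisfy Fick's law exactly.

No eigenvalue perturbation, central limit variance, equivalence of ensembles, or quantitative estimate on the disorder is needed. As a by-product, ergodicity replaces mixing. We neither need nor reprove Quastel's additional regularity results for $D$.

Several ideas are borrowed. The compactness argument is modelled on two-scale convergence [N, A]. Proposition 5 is Varadhan's theorem on closed forms, adapted to disorder in [FM, Q2], and its proof streamlines his cutoff argument. Other credits appear in the text. We assume only textbook facts: the ergodic theorem, weak compactness and tightness criteria, martingales of finite Markov chains, and Sobolev chain rules.

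## 2. Marks

In this section $\mu$ is the product measure with means $p_x$, on $\mathbb Z^d$ or a torus, for fixed $\omega$ and $\rho\in(0,1)$. Constants depend only on $d$ and $B$. The adjoint of $\nabla_{xy}$ in $L^2(\mu)$ does not depend on $\rho$:
$$\nabla_{xy}^*\psi=e^{(\alpha_x-\alpha_y)(\eta_y-\eta_x)}\psi(\eta^{xy})-\psi(\eta).$$

Put
$$q_x=e^{-B-\alpha_x\eta_x}\in[\kappa,1],\qquad\kappa=e^{-2B}.$$
Given $\eta$, mark each site $x$ independently with probability $q_x$. Since $q_x\mu(\eta_x)\propto\rho^{\eta_x}(1-\rho)^{1-\eta_x}$, the occupations of the marked sites are i.i.d. with mean $\rho$, whatever the disorder. In particular,
$$\mu[q_x(\eta_x-\rho)]=0.\tag{4}$$
For every $\rho\in[0,1]$, equation (4) holds for a Bernoulli law exactly when its mean is $p_x$. Also, if $\psi$ does not depend on $\eta_x,\eta_y$, then
$$\psi\,q_xq_y(\eta_y-\eta_x)=\nabla^*_{xy}(\psi\,q_xq_y\eta_x).\tag{5}$$

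In the next two lemmas, $0,1,\dots,k$ label the sites of a self-avoiding path, and $b_j=\{j-1,j\}$.

**Lemma 1.**

(a) $\mu[(\nabla_{0k}F)^2]\le Ck^5\sum_j\mu[(\nabla_{b_j}F)^2]$.

(b) *If $\psi$ is a continuous function of $(\alpha_j,\eta_j)_{0\le j\le k}$, then $\nabla_{0k}^*\psi=\sum_j\nabla^*_{b_j}\psi_j$ for functions $\psi_j$ of the same kind with $\|\psi_j\|_\infty\le Ck^4\|\psi\|_\infty$.*

*Proof.* Suppose $\eta_0=1$ and $\eta_k=0$. In the opposite case, reverse the path. Let $0=z_0<\dots<z_r$ be the occupied sites, and put $z_{r+1}=k$. For $l=r,r-1,\dots,0$, move the particle at $z_l$ step by step to $z_{l+1}$. This turns $\eta$ into $\eta^{0k}$ and uses each bond once. If $\eta^{(j)}$ is the configuration just before $b_j$ is used, then
$$\nabla_{0k}F(\eta)=\mathbf 1_{\eta_0\ne\eta_k}\sum_j(\nabla_{b_j}F)(\eta^{(j)}).$$

The configuration $\eta^{(j)}$ can differ from $\eta$ only at $k$, $z_l$, $z_{l+1}$ and the position of the moving particle. So $\eta\mapsto\eta^{(j)}$ is at most $Ck^4$-to-one, and
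$$\mu(\eta)/\mu(\eta^{(j)})=\exp\sum_x\alpha_x(\eta_x-\eta_x^{(j)})\le e^{4B}.$$
Cauchy–Schwarz gives (a). For (b), let $\psi_j(\eta')$ be the sum of $\psi(\eta)\mu(\eta)/\mu(\eta')$ over those $\eta$ with $\eta_0\neq\eta_k$ and $\eta^{(j)}=\eta'$. ∎

**Lemma 2 (moving particle lemma).** $\mu[(\nabla_{0k}F)^2]\le Ck\sum_j\mu[(\nabla_{b_j}F)^2]$.

*Proof.* For $\{0,k\}\subset A\subset\{0,\dots,k\}$ let
$$\mu_A=\mu\cdot\prod_{j\in A}q_j\prod_{j\in\{0,\dots,k\}\setminus A}(1-q_j).$$
This measure is invariant under permutations of $(\eta_j)_{j\in A}$. The transposition of $0$ and $k$ is a product of at most $2k$ transpositions of consecutive elements of $A$, each used at most twice. Therefore
$$\mu_A[(\nabla_{0k}F)^2]\le4k\sum_{u<v\text{ consecutive in }A}\mu_A[(\nabla_{uv}F)^2].$$
Summing over $A$ gives
$$\kappa^2\mu[(\nabla_{0k}F)^2]\le4k\sum_{u<v}(1-\kappa)^{v-u-1}\mu[(\nabla_{uv}F)^2].$$
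Apply Lemma 1(a) to each term, and use $\sum_l l^6(1-\kappa)^{l-1}<\infty$. ∎

**Lemma 3 (Poincaré inequality).** *Let $\Lambda$ be a cube of side $n$. If $F(\eta_\Lambda)$ has mean zero given the number of particles in $\Lambda$, then*
$$\mu[F^2]\le Cn^2\sum_{b\subset\Lambda}\mu[(\nabla_bF)^2].$$

*Proof.* We use path coupling [BD]. Let each particle jump to each empty site $y\in\Lambda$ at rate $e^{\alpha_y}$. This chain is reversible for $\mu$ conditioned on the particle number. Call two sets of occupied sites *adjacent* if they are $A\cup\{z\}$ and $A\cup\{z'\}$ with distinct $z,z'\notin A$. Couple two adjacent copies as follows.

- Jumps from $A$ to sites outside $A\cup\{z,z'\}$ are made together.
- For each $y\notin A$, the particles at $z$ and $z'$ jump together to $y$ at rate $e^{\alpha_y}$. One of the two jumps may be void. The copies merge.
- For $x\in A$, the jumps $x\to z'$ in the first copy and $x\to z$ in the second lead to the same set, which is adjacent to both. Make them together at rate $\min(e^{\alpha_z},e^{\alpha_{z'}})$, and separately at the remaining rate.

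The copies stay adjacent until they merge, and they merge at rate at least $e^{-B}|\Lambda|$. Take a nonconstant eigenfunction and start from an adjacent pair maximizing its increment. This shows that the spectral gap is at least $e^{-B}|\Lambda|$. Hence
$$\mu[F^2]\le Cn^{-d}\sum_{x,y\in\Lambda}\mu[(\nabla_{xy}F)^2].$$
Apply Lemma 2 along paths that adjust one coordinate at a time. They have length at most $dn$, and each bond lies on at most $Cn^{d+1}$ of them. ∎

### An exact gradient

Fix a direction $i$. Write $k$ for the site $ke_i$, and $b_j=\{j-1,j\}$. Define
$$h_i=\sum_{k\ge0}\eta_kq_k\prod_{0\le j<k}(1-q_j),\qquad w_k=q_0q_k\prod_{0<j<k}(1-q_j).$$
Thus $h_i\in C(X)$ is the expected occupation, given $\zeta$, of the first marked site on a half-line. Since $\sum_kq_k\prod_{0\le j<k}(1-q_j)=1$, (4) gives
$$h_i-\rho=\sum_{k\ge0}q_k(\eta_k-\rho)\prod_{0\le j<k}(1-q_j),\qquad E_m[h_i\mid\omega]=\rho(m).\tag{6}$$

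Moreover $h_i=q_0\eta_0+(1-q_0)\tau_{e_i}h_i$. Using (5) and Lemma 1(b), we obtain the key identity
$$\tau_{e_i}h_i-h_i=\sum_{k\ge1}w_k(\eta_k-\eta_0)=\sum_{k\ge1}\nabla_{0k}^*(w_k\eta_0)=\sum_{k\ge1}\sum_{j=1}^k\nabla^*_{b_j}\psi_{kj}.\tag{7}$$
Here $\psi_{kj}\in\mathcal C$ depends only on the sites $0,\dots,k$, and $\|\psi_{kj}\|_\infty\le Ck^4(1-\kappa)^{k-1}$.

## 3. Harmonic forms and the diffusion matrix

Fix $m\in(0,1)$. Write $\|\cdot\|$ for the norm of $L^2(P_m)$, and $E^\Lambda$ for conditional expectation given $(\omega,\eta_\Lambda)$.

A *form* is an element $\xi\in L^2(P_m)^d$. For $b=\{x,x+e_i\}$ we set $\xi_b=\tau_x\xi_i$. The scalar product of forms is
$$(\xi,\xi')=\tfrac12\sum_iE_m[c_i\xi_i\xi_i'].$$
Let $\mathcal E_m$ be the closure of $\{\nabla\underline g:g\in\mathcal C\}$. By approximation it contains $\nabla\underline g$ for every square-integrable $g(\omega,\eta_\Lambda)$ with $\Lambda$ finite. So these $g$ may also be allowed in (2).

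A form is *closed* if
$$\sum_bE_m[\psi_b\xi_b]=0\quad\text{for every finite family }\psi_b\in\mathcal C\text{ with }\sum_b\nabla_b^*\psi_b=0.\tag{8}$$
By adjointness, $Ua$ is closed, being the gradient of the formal sum $\sum_x(a\cdot x)\eta_x$. So is every element of $\mathcal E_m$. A closed form orthogonal to $\mathcal E_m$ is *harmonic*.

The *current* and the *slope* of a form are the vectors
$$\mathsf J_i(\xi)=\tfrac12E_m[c_i(\eta_0-\eta_{e_i})\xi_i],\qquad\mathsf S_i(\xi)=\sum_{k,j}E_m[\psi_{kj}\xi_{b_j}]=E_m[V_i\xi_i].$$
Here $\psi_{kj}$ and $b_j$ are those of (7) in direction $i$. The function $V_i=\sum_{k,j}\tau_{-(j-1)e_i}\psi_{kj}\in C(X)$ does not depend on $m$.

**Lemma 4.** *If $\xi\in Ua+\mathcal E_m$, then $\mathsf S(\xi)=\rho(1-\rho)a$.*

*Proof.* By (7) and (4),
$$\mathsf S_i(Ua)=\sum_kE_m[w_k\eta_0\cdot ka_i(\eta_0-\eta_k)]=\rho(1-\rho)a_i\sum_kkE_m[w_k].$$
By stationarity, the last sum is the expected number of pairs of consecutive marks $u\le0<v$ on the line. It therefore equals $1$.

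For $g\in\mathcal C$ put $r(x)=E_m[(h_i-\rho)\tau_xg]$. The $k$-th term in (6) is exponentially small. It is also orthogonal to $\tau_xg$ for all but $O(k+1)$ values of $x$. So $r$ is summable, and
$$\mathsf S_i(\nabla\underline g)=\sum_k\sum_xE_m[w_k\eta_0\nabla_{0k}\tau_xg]=\sum_xE_m[(\tau_{e_i}h_i-h_i)\tau_xg]=\sum_x\big(r(x-e_i)-r(x)\big)=0.$$
The double sum converges absolutely, because boundedly many $x$ contribute for each $k$. Finally, $\mathsf S$ is continuous on forms. ∎

**Proposition 5.** *Every closed form belongs to $Ua+\mathcal E_m$ for some $a\in\mathbb R^d$.*

*Proof.* Let $\xi$ be closed. Constants may now depend on $m$ and $\xi$. Put $\partial_xF=F|_{\eta_x=1}-F|_{\eta_x=0}$. The operators $\partial_x$ and $\nabla_{xy}$ are uniformly bounded on $L^2(P_m)$, and they commute with $E^\Lambda$ when $x,y\in\Lambda$. Let $\Lambda_k=\{-k,\dots,k\}^d$.

*Step 1: a potential.* Let $\Lambda=\Lambda_{2n}$. Suppose $(\phi_b(\eta_\Lambda))_{b\subset\Lambda}$ is orthogonal, for counting measure, to all gradients $(\nabla_bF)_{b\subset\Lambda}$. Then (8) applies to
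$$\psi_b=u(\omega)\,\phi_b(\eta_\Lambda)/P_m(\eta_\Lambda\mid\omega)$$
for every continuous local $u$. Hence $(E^\Lambda\xi_b)_b$ is orthogonal to $\phi$ for a.e. $\omega$. By finite-dimensional linear algebra there is $F(\omega,\eta_\Lambda)\in L^2$ with
$$\nabla_bF=E^\Lambda\xi_b\qquad(b\subset\Lambda).$$
Subtract from $F$ its mean given $\omega$ and the particle number. Lemma 3 then gives $\|F\|^2\le Cn^{d+2}$.

*Step 2: a good boundary.* Let $F_k=E^{\Lambda_k}F$. For $y\in\Lambda_{k+1}\setminus\Lambda_k$ let $G_y=E^{\Lambda_k\cup\{y\}}F-F_k$. This is the orthogonal projection of $F$ onto functions of the form $(\eta_y-p_y)u(\omega,\eta_{\Lambda_k})$. These spaces are mutually orthogonal, so $\sum_y\|G_y\|^2\le\|F\|^2$. We can therefore fix $k\in[n,2n)$ with
$$\sum_{y\in\Lambda_{k+1}\setminus\Lambda_k}\|G_y\|^2\le Cn^{d+1}.$$

For $e\in\{\pm e_1,\dots,\pm e_d\}$ let $\Gamma_e=\{x\in\Lambda_k:x\cdot e=k\}$. If $x\in\Gamma_e$ and $y=x+e$, then
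$$(\eta_y-\eta_x)\partial_xF_k=\nabla_{xy}F_k=E^{\Lambda_k\cup\{y\}}\xi_{xy}-\nabla_{xy}G_y.$$
Since $\partial_xF_k$ does not depend on $\eta_x,\eta_y$, we get $\|\partial_xF_k\|\le C(1+\|G_y\|)$. Thus
$$\sum_{x\in\Gamma_e}\|\partial_xF_k\|^2\le Cn^{d+1}.\tag{9}$$
By Cauchy–Schwarz, the functions
$$R_n^e=|\Lambda_k|^{-1}\sum_{x\in\Gamma_e}\tau_{-x}\partial_xF_k$$
are bounded in $L^2$. Along a subsequence they converge weakly to limits $R^e$.

Take $g_n=F_k/|\Lambda_k|$. Separating interior and boundary bonds gives
$$(\nabla\underline{g_n})_i=|\Lambda_k|^{-1}\sum_{x:\,x,x+e_i\in\Lambda_k}E^{\Lambda_k-x}\xi_i-(\eta_0-\eta_{e_i})\big(R_n^{e_i}-\tau_{e_i}R_n^{-e_i}\big).$$
The first term tends to $\xi_i$ in $L^2$ by martingale convergence. Since $\mathcal E_m$ is weakly closed,
$$\xi-U\tilde a\in\mathcal E_m,\qquad\text{where }\tilde a_i=R^{e_i}-\tau_{e_i}R^{-e_i}.\tag{10}$$

*Step 3: $R^e$ depends only on $\omega$.* It depends on $\eta$ only through the infinite connected set $\mathbb H=\{z\ne0:z\cdot e\le0\}$. For a bond $b\subset\mathbb H$,
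$$\nabla_bR_n^e=|\Lambda_k|^{-1}\sum_{x\in\Gamma_e}\tau_{-x}\nabla_{b+x}\partial_xF_k.$$
If $b+x\subset\Lambda_k$, the summand is $\tau_{-x}\partial_xE^{\Lambda_k}\xi_{b+x}$, which is bounded in $L^2$. These terms contribute $O(1/n)$. There are $O(n^{d-2})$ other terms (none for large $n$ if $d=1$). By (9) they contribute $O(n^{-1/2})$.

So $\nabla_bR^e=0$, and $R^e$ is invariant under all transpositions in $\mathbb H$. It follows that $\|\partial_xR^e\|\le C\|\partial_yR^e\|$ for $x,y\in\mathbb H$. The right side tends to $0$ as $y\to\infty$, as one sees by approximating $R^e$ with local functions. Hence $\partial_xR^e=0$ for all $x$, and $\tilde a=\tilde a(\omega)$.

*Step 4: removing $\omega$.* By (10), $U\tilde a$ is closed, so it has potentials as in Step 1. Put $\Delta_i=\tau_{e_i}-1$ on $L^2(\mathbb P)$. Moving a single particle around a unit square gives $\Delta_i\tilde a_j=\Delta_j\tilde a_i$.

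Write $\tilde a=a+a'$, where $a'$ is the projection of $\tilde a$ onto the closure of $\{(\Delta_i\phi)_i:\phi\in L^2(\mathbb P)\}$. Then $\sum_i\Delta_i^*a_i=0$ and $\Delta_ia_j=\Delta_ja_i$. Therefore
$$\sum_i\Delta_i^*\Delta_ia_j=\Delta_j\sum_i\Delta_i^*a_i=0,$$
and $a$ is constant by ergodicity. Finally $U(\Delta\phi)=\nabla\underline{\phi\eta_0}$, so $Ua'\in\mathcal E_m$. ∎

### Proof of part 1 of the Theorem

Let $\xi^a$ be the projection of $Ua$ onto $\mathcal E_m^\perp$. It is harmonic and linear in $a$. Thus (2) defines the symmetric matrix given by
$$\chi\,a'\cdot Da=(\xi^{a'},\xi^a)=(Ua',\xi^a)=a'\cdot\mathsf J(\xi^a).$$
So $\mathsf J(\xi^a)=\chi Da$, while $\mathsf S(\xi^a)=\rho(1-\rho)a$ by Lemma 4. By Proposition 5, every harmonic form is some $\xi^a$. We conclude that
$$\boxed{\ \rho'(m)\,\mathsf J(\xi)=D(m)\,\mathsf S(\xi)\quad\text{for every harmonic form }\xi.\ }\tag{11}$$

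*Bounds.* Uniformly in $m$, $\chi$ is comparable to $\rho(1-\rho)$ and $P_m(\eta_0\ne\eta_{e_i})\le C\chi$. Taking $g=0$ in (2) gives $D\le CI$. Since $\xi_i^a$ vanishes on $\{\eta_0=\eta_{e_i}\}$ and $V_i$ is bounded, Cauchy–Schwarz gives
$$\chi^2|a|^2\le C|\mathsf S(\xi^a)|^2\le C\chi\,(\xi^a,\xi^a)=C\chi^2\,a\cdot Da.$$

*Continuity.* We use the following consequence of weak compactness and the Riesz representation theorem.

> **(W)** On a compact metric space, let probability measures $\nu_n$ converge weakly to $\nu$. Suppose signed measures $\gamma_n$ satisfy $|\gamma_n(\Psi)|\le C\nu_n(\Psi^2)^{1/2}+\varepsilon_n\|\Psi\|_\infty$ for all continuous $\Psi$, where $\varepsilon_n\to0$. Then a subsequence of $\gamma_n$ converges weakly to $\xi\nu$ for some $\xi\in L^2(\nu)$.

Let $m_n\to m\in(0,1)$, and let $\xi^{(n)}$ be the form $\xi^a$ at density $m_n$. By (W), every subsequence has a further subsequence along which $\xi^{(n)}_iP_{m_n}\to\xi_iP_m$ for all $i$.

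Harmonicity, $\mathsf S$ and $\mathsf J$ are all expressed by integrating the components of a form against continuous functions that do not depend on the density. So $\xi$ is harmonic with slope $\rho(1-\rho)a$, which means $\xi=\xi^a$. Hence
$$\chi(m_n)D(m_n)a=\mathsf J(\xi^{(n)})\to\mathsf J(\xi)=\chi(m)D(m)a.\qquad∎$$

## 4. Fick's law

Let $\mu_N(\eta)\propto\exp\sum_x\alpha_x\eta_x$ be the product measure on $\mathbb T_N$ with $\rho=\frac12$. It is reversible:
$$\mu_N[F\,L_NG]=-\tfrac12\sum_b\mu_N[c_b\nabla_bF\,\nabla_bG].\tag{12}$$
In this section $f=f_N$ are probability densities with respect to $\mu_N$ satisfying
$$\sum_b\mu_N[(\nabla_b\sqrt{f})^2]\le CN^{d-2}.\tag{H1}$$
Constants may depend on this bound and on fixed test functions. Lemma 2 applied to $\sqrt f$, followed by Cauchy–Schwarz, gives
$$\operatorname{Av}_x\mu_N|\nabla_{x,x+z}f|\le C|z|/N.\tag{13}$$

**Lemma 6 (local equilibrium).** *Under $f_N\mu_N$, every subsequential limit in law $\Pi$ of $\Pi_N=\operatorname{Av}_x\delta_{(x/N,\tau_x\zeta)}$ is a.s. of the form $d\theta\,P_{m(\theta)}(d\zeta)$. The corresponding limit of $\pi_N$ is $m(\theta)d\theta$.*

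*Proof.* Almost surely, $\Pi$ has Lebesgue $\theta$-marginal and is invariant under shifts of $\zeta$. By (1), its $\omega$-marginal is $\mathbb P$. For $A\subset\mathbb T^d$, the $\omega$-marginal of $\Pi(A\times\cdot)$ is invariant and dominated by $\mathbb P$. By ergodicity it equals $|A|\,\mathbb P$. Thus $\Pi=d\theta\,\Pi_\theta$, where a.e. $\Pi_\theta$ is shift invariant with $\omega$-marginal $\mathbb P$.

Take $\phi\in C(\mathbb T^d)$, and $\psi\in\mathcal C$ not depending on $\eta_0$. Put $\psi_x=\phi(x/N)\tau_x\psi$. Let $\iota_\varepsilon$ be a smooth probability density supported in $\{|\theta|\le\varepsilon\}$, and set
$$Z=\operatorname{Av}_x\operatorname{Av}_y\,\iota_\varepsilon\big(\tfrac{y-x}N\big)\,\psi_x\,q_xq_y(\eta_y-\eta_x).$$
This is a continuous quadratic functional $Z_\varepsilon(\Pi_N)$. For large $N$ it is bounded by a constant independent of $\varepsilon$.

For fixed $\varepsilon$, any exchange changes $Z$ by $O(N^{-d})$. The pairs for which $y=x$ or $\psi_x$ depends on $\eta_y$ contribute $O(N^{-d})$ to $Z$. For all other pairs, (5) gives
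$$\mu_N[fZ\,\psi_xq_xq_y(\eta_y-\eta_x)]=\mu_N[\psi_xq_xq_y\eta_x\nabla_{xy}(fZ)]\le C\mu_N|\nabla_{xy}f|+O(N^{-d}).$$
Averaging and using (13), we get $\mu_N[fZ^2]\le C\varepsilon+o(1)$. Hence $E[Z_\varepsilon(\Pi)^2]\le C\varepsilon$.

Let $\varepsilon\to0$ and put $\rho_\theta=\Pi_\theta[q_0\eta_0]/\Pi_\theta[q_0]$. We find that almost surely
$$\int\phi(\theta)\,\Pi_\theta[q_0]\;\Pi_\theta[\psi\,q_0(\rho_\theta-\eta_0)]\,d\theta=0.$$
Apply this to countable dense families of $\phi$ and $\psi$. For a.e. $\theta$, the conditional law of $\eta_0$ under $\Pi_\theta$, given $\omega$ and all other occupations, then satisfies (4) with $\rho=\rho_\theta$. So its mean is $p_0$. By shift invariance the same holds at every site. Thus $\Pi_\theta=P_{m(\theta)}$ with $\rho(m(\theta))=\rho_\theta$.

The last assertion follows from $\pi_N(d\theta)=\int_X\eta_0\,\Pi_N(d\theta,d\zeta)$. ∎

**Proposition 7 (Fick's law).** *Assume (H1), and assume*
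$$N^2\mu_N[f_NL_NG_N]\to0\quad\text{whenever }\|G_N\|_\infty\to0\text{ and }\max_b\|\nabla_bG_N\|_\infty=O(N^{-d-1}).\tag{H2}$$
*Suppose the law of $\pi_N$ under $f_N\mu_N$ converges to $Q$. Then $Q$-a.s. $\pi=m\,d\theta$ with $m\in H^1$, and $E_Q\int|\nabla m|^2<\infty$. For smooth $H$,*
$$N^2\mu_N[f_NL_N\langle\pi_N,H\rangle]\to-E_Q\int\nabla H\cdot D(m)\nabla m\,d\theta.$$

*Proof.* We may pass to subsequences freely.

*Step 1: the limiting form.* For continuous $\Psi$ on $\mathbb T^d\times\mathcal M\times X$, write $\Psi_x=\Psi(x/N,\pi_N,\tau_x\zeta)$. Define
$$\nu_N(\Psi)=\operatorname{Av}_x\mu_N[\Psi_xf],\qquad\gamma_{N,i}(\Psi)=N\operatorname{Av}_x\mu_N[\Psi_x\nabla_{x,x+e_i}f].$$
By Lemma 6, $\nu_N\to\nu=d\theta\,Q(d\pi)\,P_{m(\theta)}(d\zeta)$, where $m$ is the density of $\pi$. Since $|\nabla_bf|\le2\sqrt f\,|\nabla_b\sqrt f|+(\nabla_b\sqrt f)^2$, (H1) gives
$$|\gamma_{N,i}(\Psi)|\le C\nu_N(\Psi^2)^{1/2}+CN^{-1}\|\Psi\|_\infty.$$
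By (W) we may assume $\gamma_{N,i}\to\xi_i\nu$ with $\xi_i\in L^2(\nu)$. For a.e. $(\theta,\pi)$, $\xi(\theta,\pi,\cdot)$ is a form at density $m(\theta)$. We will show that it is harmonic and has slope $\nabla[\rho(m)](\theta)$.

*Step 2: two limit formulas.* To localize in $(\theta,\pi)$ we use the functions
$$\Phi(\theta,\pi)=\phi_0(\theta)\prod_{l=1}^r\langle\pi,\phi_l\rangle,\qquad r\ge0,\quad\phi_l\text{ smooth}.$$
Their span is dense in $C(\mathbb T^d\times\mathcal M)$, and
$$|\Phi_{x+z}-\Phi_x|\le C|z|/N,\qquad|\nabla_b\Phi_x|\le CN^{-d-1}.\tag{14}$$

For $u\in C(X)$ put $I_N(u)=N\operatorname{Av}_x\mu_N[f\,\Phi_x\,\tau_xu]$. Suppose a bond $b$ and the support of $\psi\in\mathcal C$ lie in a common cube of side less than $N$. By adjointness and (14),
$$I_N(\nabla_b^*\psi)=N\operatorname{Av}_x\mu_N[\Phi_x\,\tau_x\psi\,\nabla_{b+x}f]+O(N^{-d}\|\psi\|_\infty).$$
Using (13), and shifting $x$ with the help of (14), we obtain
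$$|I_N(\nabla_b^*\psi)|\le C\|\psi\|_\infty,\qquad I_N(\nabla_b^*\psi)\to\int\Phi\,\psi\,\xi_b\,d\nu.\tag{15}$$
The constant here does not depend on $b$ or $\psi$.

Next suppose that $N^{d+1}\nabla_{x,x+e_i}G_N=(\Psi_i)_x+O(1/N)$ uniformly, with $\Psi_i$ continuous. Then (12) and (13) give
$$N^2\mu_N[fL_NG_N]\to-\tfrac12\sum_i\int c_i\Psi_i\,\xi_i\,d\nu.\tag{16}$$

*Step 3: $\xi$ is harmonic.* If $\sum_b\nabla_b^*\psi_b=0$, then (15) gives $\int\Phi\sum_b\psi_b\xi_b\,d\nu=0$.

For $g\in\mathcal C$ take $G_N=N^{-1}\operatorname{Av}_x\Phi_x\tau_xg$. By (14), formula (16) applies with $\Psi_i=\Phi\,(\nabla\underline g)_i$. So (H2) gives $\int\Phi\sum_ic_i(\nabla\underline g)_i\,\xi_i\,d\nu=0$.

Here $\Phi$ is arbitrary, and by separability countably many $(\psi_b)$ and $g$ suffice. Hence $\xi(\theta,\pi,\cdot)$ is harmonic for a.e. $(\theta,\pi)$ with $0<m(\theta)<1$.

*Step 4: the slope.* We compute the limit of $I_N(\tau_{e_i}h_i-h_i)$ in two ways. Summation by parts and (6) give
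$$I_N(\tau_{e_i}h_i-h_i)=\operatorname{Av}_x\mu_N\big[f\,N(\Phi_{x-e_i}-\Phi_x)\,\tau_xh_i\big]\to-E_Q\int\partial_{\theta_i}\Phi\;\rho(m(\theta))\,d\theta.$$

Alternatively, insert (7). The terms with $k\ge N/2$ are exponentially small in $N$. For the others, (15) and dominated convergence give the limit $E_Q\int\Phi\,\mathsf S_i(\xi)\,d\theta$.

Therefore, $Q$-a.s., $\nabla[\rho(m)]=\mathsf S(\xi)$ in the sense of distributions. The right side belongs to $L^2(d\theta\,dQ)$, and $\rho$ is a diffeomorphism of $[0,1]$. So $E_Q\int|\nabla m|^2<\infty$ and $\mathsf S(\xi)=\rho'(m)\nabla m$.

*Step 5: the current.* By (11), $\mathsf J(\xi)=D(m)\nabla m$ a.e. on $\{0<m<1\}$. On $\{m\in\{0,1\}\}$ both sides vanish a.e. Apply (16) to $G_N=\langle\pi_N,H\rangle$, with $\Psi_i=(\eta_0-\eta_{e_i})\partial_{\theta_i}H$. The limit is $-E_Q\int\nabla H\cdot\mathsf J(\xi)\,d\theta$, as required. ∎

## 5. Limit points are weak solutions

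Let $\mathbf P_N$ be the law of the process, and $\mathbf P_N^{\rm eq}$ its law when started from $\mu_N$. Every configuration has $\mu_N$-mass at least $e^{-C_0N^d}$, so
$$\mathbf P_N\le e^{C_0N^d}\,\mathbf P_N^{\rm eq}.\tag{17}$$

For $G$ with $\max_b\|\nabla_bG\|_\infty\le CN^{-d-1}$, consider the martingale
$$M_t=G(\eta(t))-G(\eta(0))-\int_0^tN^2L_NG(\eta(s))\,ds.$$
Its jumps have size $O(N^{-d-1})$ and total rate $O(N^{d+2})$. So, for any initial law, $E[M_t^2]\le CtN^{-d}$. For the same reason, $\exp(\pm\lambda N^dM_t-C\lambda^2N^dt)$ is a supermartingale when $0<\lambda\le N$.

**Tightness.** We use the forward–backward decomposition of Lyons and Zheng [LZ]. Take $G=\langle\pi_N,H\rangle$ with $H$ smooth. Let $\hat M$ be the analogue of $M$ for the path reversed on $[0,T]$. Under $\mathbf P_N^{\rm eq}$ it has the same law as $M$. At continuity times,
$$2\big(G(\eta(t))-G(\eta(s))\big)=(M_t-M_s)-(\hat M_{T-s}-\hat M_{T-t}).$$

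On a time interval of length $\lambda^{-2}$, each martingale moves more than $\delta$ from its starting value with $\mathbf P^{\rm eq}_N$-probability at most $2e^{-(\lambda\delta-C)N^d}$. Choose $\lambda$ with $\lambda\delta>C+C_0$, and cover $[0,T]$ by finitely many such intervals. By (17),
$$\mathbf P_N\Big(\sup_{|t-s|\le\lambda^{-2}}|\langle\pi_N(t)-\pi_N(s),H\rangle|>3\delta\Big)\to0.$$
Hence the laws of $\pi_N(\cdot)$ are tight, and any limit point $\mathbf Q$ is carried by continuous paths. By exclusion these paths have the form $m_t\,d\theta$ with $0\le m_t\le1$. They start at $m_0$.

**Identification.** Work along a subsequence converging to $\mathbf Q$. Proposition 7 concerns expectations, so we apply it to weighted laws to get an almost sure statement.

Fix $t\in(0,T]$ and a continuous function $W$ on Skorokhod space with values in $[1,2]$. Let $\tilde{\mathbf P}_N$ and $\tilde{\mathbf Q}$ be the probability measures proportional to $W(\pi_N(\cdot))\,\mathbf P_N$ and $W\mathbf Q$. Define
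$$f_N\mu_N=\frac1t\int_0^t\tilde{\mathbf P}_N(\eta(s)\in\cdot)\,ds.$$
The law of $\pi_N$ under $f_N\mu_N$ converges to $Q=t^{-1}\int_0^t\tilde{\mathbf Q}(\pi_s\in\cdot)\,ds$.

We check (H1) by the argument of Donsker and Varadhan [DV]. Put
$$u=\sqrt{f_N+\varepsilon},\qquad Y=-\int_0^tN^2\frac{L_Nu}{u}(\eta(s))\,ds.$$
Under $\mathbf P_N^{\rm eq}$, the exponential martingale $e^Yu(\eta(t))/u(\eta(0))$ has mean one. By time reversal, so does $e^Yu(\eta(0))/u(\eta(t))$. Since $r+r^{-1}\ge2$, we get $\mathbf E_N^{\rm eq}e^Y\le1$. Jensen's inequality and (17) give
$$-tN^2\mu_N[(f_N/u)L_Nu]=\tilde{\mathbf E}_NY\le C_0N^d+\log2.$$
Letting $\varepsilon\to0$ and using (12) proves (H1).

Since $\tilde{\mathbf P}_N\le2\mathbf P_N$, we have $\tilde{\mathbf E}_N|M_t|\to0$. So, whenever $\max_b\|\nabla_bG_N\|_\infty=O(N^{-d-1})$,
$$tN^2\mu_N[f_NL_NG_N]=\tilde{\mathbf E}_N[G_N(\eta(t))-G_N(\eta(0))]+o(1).\tag{18}$$
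This proves (H2), and Proposition 7 applies.

The choice $W=1$, $t=T$ shows that $\mathbf Q$-a.s. $m\in L^2(0,T;H^1)$. For general $W$, use (18) with $G_N=\langle\pi_N,H\rangle$. It shows that $W$ times the left side of (3) has $\mathbf Q$-mean zero. Since $W$ is arbitrary, (3) holds $\mathbf Q$-a.s. for each $t$ and $H$. By separability and continuity, it holds for all of them simultaneously. Thus $\mathbf Q$ is carried by weak solutions.

This completes the proof of the theorem of [FM], in which uniqueness is a hypothesis. It also proves existence, since every $m_0$ is a limit of empirical measures.

## 6. Uniqueness

We use Kruzhkov's doubling of variables [K], with the matrix square root as in Chen and Perthame [CP]. Let $u=u_t(\theta)$ and $v=v_t(\theta')$ be weak solutions with the same initial profile. Put
$$K=\iota_\varepsilon(\theta-\theta'),\qquad\phi(r)=\sqrt{r^2+\delta^2}.$$

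The function $u-v$ lies in $L^2(0,T;H^1(\mathbb T^{2d}))$, and its time derivative lies in $L^2(0,T;H^{-1})$. So the chain rule in time gives
$$\frac d{dt}\iint K\phi(u-v)=-\iint\nabla_\theta[K\phi'(u-v)]\cdot D(u)\nabla u+\iint\nabla_{\theta'}[K\phi'(u-v)]\cdot D(v)\nabla v.$$
Each flux depends on only one of the two variables. We may therefore replace the gradient of each bracket by $\nabla_\theta+\nabla_{\theta'}$, which annihilates $K$. The right side becomes
$$-\iint K\phi''(u-v)\,(\nabla u-\nabla v)\cdot\big(D(u)\nabla u-D(v)\nabla v\big).$$

Set $\Theta(r,r')=D(r)+D(r')-2D(r)^{1/2}D(r')^{1/2}$. The scalar product in the last display equals
$$|D(u)^{1/2}\nabla u-D(v)^{1/2}\nabla v|^2-\nabla u\cdot\Theta(u,v)\nabla v.$$
Drop the square, and integrate by parts once in $\theta$ and once in $\theta'$. This gives
$$\frac d{dt}\iint K\phi(u-v)\le\sum_{i,j}\iint\partial_{\theta_i}\partial_{\theta'_j}K\,\Big(\int_0^u\!\!\int_0^v\phi''(r-r')\,\Theta_{ij}(r,r')\,dr'\,dr\Big).$$

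The matrix $\Theta$ is bounded, continuous on $(0,1)^2$, and zero on the diagonal. Also $\phi''/2$ is an approximate identity as $\delta\to0$. So for fixed $\varepsilon$ the right side tends to zero uniformly in time, and
$$\iint K\,|u_t(\theta)-v_t(\theta')|\le\iint K\,|m_0(\theta)-m_0(\theta')|.$$
Letting $\varepsilon\to0$ gives $u_t=v_t$.

Every limit point $\mathbf Q$ is therefore the point mass at the unique weak solution. This proves part 2 of the Theorem. ∎
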